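\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\Frob}{\mathrm{Frob}}
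\newcommand{\disc}{\mathrm{disc}}

\begin{document}
\title{Complex conjugation in Galois representations of irregular weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the conjugacy class of complex conjugation in the Galois representations attached to weakly regular, odd, essentially self-dual cuspidal representations of $\GL_n$ over a totally real field. The answer is the one conjectured by Buzzard and Gee. This extends a theorem of Caraiani and Le Hung beyond regular weight, where the traces $\pm2$ appear alongside $0$ and $\pm1$.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a totally real field and $\pi$ an $L$-algebraic cuspidal automorphic representation of $\GL_n(\A_F)$. Buzzard and Gee \cite[\S3.2]{BG} predict how complex conjugation acts in the Galois representation of $\pi$. This note proves their prediction in irregular weight, for all the weakly regular $\pi$ to which Galois representations are attached in \cite[\S9]{FP}.

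In regular weight the answer is known. Taylor \cite{Tay} and Ta\"ibi \cite{Tai} treated most essentially self-dual $\pi$. Caraiani and Le Hung \cite{CLH} then showed that the trace of complex conjugation is $0$ or $\pm1$ for every regular $\pi$. In irregular weight the closest earlier results are the following two. Ta\"ibi \cite{Tai} covers certain self-dual $\pi$ coming from discrete series of even orthogonal groups; there only the central weight is repeated, and the trace is $0$. Berger and Weiss \cite{BW} determine the sign of the polarisation for weakly regular conjugate self-dual representations over CM fields. That sign does not detect the trace: every orthogonal representation of $G_F$ has sign $+1$ over a CM quadratic extension.

Fix a prime $p$ and an isomorphism $\bar\Q_p\simeq\C$. We write $v$ for real places, $u$ for finite places, and $c_v\in G_F$ for a complex conjugation at $v$. A continuous $\sigma:G_F\to\GL_n(\bar\Q_p)$ is \emph{attached} to $\pi$ if, for almost all $u$, it is unramified at $u$ and the eigenvalues of $\sigma(\Frob_u)$ are the Satake parameters of $\pi_u$.

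By Clozel's purity lemma \cite[Lemme 4.9]{Clo} there is an integer $w$ such that $\pi^\circ=\pi\otimes|\cdot|^{-w/2}$ is unitary, with Langlands parameter at $v$ of the form
\[
\phi_v=I_{a_1}\oplus\dots\oplus I_{a_r}\oplus 1^{\oplus e_v^+}\oplus\sgn^{\oplus e_v^-},\qquad
I_a=\mathrm{Ind}_{\C^\times}^{W_\R}(z/\bar z)^a,\quad 0<a_i\in\tfrac w2+\Z.
\]
Here $e_v^\pm=0$ if $w$ is odd. The \emph{weights} at $v$ are the $w/2\pm a_i$, together with the central weight $w/2$ taken $e_v^++e_v^-$ times. We call $\pi$ \emph{regular} (resp.\ \emph{weakly regular}) if at each $v$ every weight occurs at most once (resp.\ twice). The prediction is that $\sigma(c_v)$ is conjugate to the involution $i^w\phi_v(j)$, where $W_\R=\C^\times\cup\C^\times j$. Equivalently, its trace should be
\[
t_v(\pi)=\begin{cases}(-1)^{w/2}(e_v^+-e_v^-)&\text{if $w$ is even,}\\0&\text{if $w$ is odd.}\end{cases}
\]

Suppose that $\pi^\circ\simeq(\pi^\circ)^\vee\otimes\mu$. Then $\mu$ has finite order; put $\epsilon_v=(-1)^w\mu_v(-1)$. We call $\pi^\circ$ \emph{$\mu$-orthogonal} if the partial $L$-function $L^S(s,\pi^\circ,\Sym^2\otimes\mu^{-1})$ has a pole at $s=1$, and \emph{$\mu$-symplectic} otherwise. Following \cite{FP}, $\pi$ is \emph{odd} if, for some such $\mu$, either $\pi^\circ$ is $\mu$-orthogonal and all $\epsilon_v=1$, or it is $\mu$-symplectic and all $\epsilon_v=-1$. This is automatic for odd $n$. A semisimple representation $\sigma_\pi$ attached to $\pi$ exists if $\pi$ is regular \cite{HLTT,Sch}. It also exists if $\pi$ is weakly regular, essentially self-dual and odd, by \cite[\S9]{FP}, which builds on \cite{Box,GK,PS}.

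\begin{thm}\label{main}
Let $\pi$ be an $L$-algebraic cuspidal automorphic representation of $\GL_n(\A_F)$. Assume that $\pi$ is either regular, or weakly regular, essentially self-dual and odd. Then, for every prime $p$ and every real place $v$,
\[\tr\sigma_\pi(c_v)=t_v(\pi).\]
\end{thm}

No irreducibility of $\sigma_\pi$ is assumed, and there is no condition at any finite place. The traces $+2$ and $-2$ give the same determinant. So, unlike in regular weight, the sign in the theorem cannot be read off from the central character.

The value $\pm2$ already appears for cohomological representations of orthogonal groups, for instance those of arithmetic hyperbolic manifolds of odd dimension defined by quadratic forms.

\begin{cor}\label{orth}
Let $V$ be a quadratic space of dimension $2m\geq4$ over $F$, of signature $(r_v,s_v)$ at $v$. Let $\tau$ be a discrete automorphic representation of $\SO(V)$ with the infinitesimal character of an algebraic representation. There is a representation $\sigma_\tau:G_F\to\GL_{2m}(\bar\Q_p)$ attached to the standard transfer of $\tau$. The trace of $\sigma_\tau(c_v)$ is $0$ if $s_v$ is even, and $\pm2$ if $s_v$ is odd.
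\end{cor}

To prove the theorem we realise $\pi$ in the higher coherent cohomology of a locally symmetric variety and approximate it $p$-adically by holomorphic forms of large weight. The unitary groups used to construct $\sigma_\pi$ lose the trace of $c_v$, so other groups are needed. For even $w$ a symplectic group will do.

The main difficulty is the orthogonal case with $w$ odd. In regular weight this is the case that \cite{Tai} leaves open. It is reached in \cite{CLH} through the Betti cohomology of $\GL_n$, to which an irregular $\pi$ does not contribute. We instead use forms of half-integral weight on the spin cover of $\SO^*(2m)$, whose Shimura varieties are in general not of abelian type. There is a possible global obstruction to the existence of the inner form we need, and we remove it by a quadratic base change on the general spin group itself.

Section~\ref{congruences} contains the approximation argument, and Section~\ref{transfer} the transfer to the spin group. Section~\ref{conjugation} combines them.

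\begin{rem}
The regular case of Theorem~\ref{main} is the theorem of \cite{CLH}, and it is an input to our proof. Like \cite{CLH}, we depend on the stabilisation of the twisted trace formula \cite{MW} and on \cite{Art}. The statements left open in those works are the subject of the preprints \cite{HD,AGIKMS}.

Theorem~\ref{general} is slightly more general than Theorem~\ref{main}, since it allows some triple weights. We do not prove the prediction for all $L$-algebraic $\pi$. Outside the cases above there is no general construction of $\sigma_\pi$, and our method has no cohomology class to start from. We also add nothing to the results of \cite{CLH} on torsion classes.
\end{rem}

\subsection{Attributions}
Proposition~\ref{approx} adapts Scholze's substitutes for the Hasse invariant \cite{Sch}, as applied to coherent cohomology by Pilloni and Stroh \cite{PS}. Proposition~\ref{weak} follows the method of \cite[Ch.~3]{Art}, \cite{GT} and \cite{Shin}. We include proofs in the form we need and claim no novelty for these two tools. Adding an auxiliary summand to $\pi$ is an idea from \cite{Tai}. The positivity argument in Lemma~\ref{bc} is of the kind used in \cite{Lab,KS}.

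\section{Coherent cohomology and congruences}\label{congruences}

Let $H$ be one of the following simply connected groups over $F$:
\begin{itemize}
\item[(C)] $\Sp_{2m}$, with $m\geq1$;
\item[(D)] the spin group of a skew-Hermitian space of rank $m\geq2$ over a totally definite quaternion algebra.
\end{itemize}
Taking the trace of the form down to $\Q$ gives a homomorphism $\Res_{F/\Q}H\to\Sp_{2g}$ with finite central kernel. It embeds the symmetric space $\mathcal D$ of $H(F_\infty)$ holomorphically in Siegel space.

A maximal compact subgroup of $H(F_v)$ is $U(m)$ in case (C). In case (D) it is the double cover of $U(m)$ on which $\det$ has a square root. In the usual coordinates the compact roots are the $e_i-e_j$, and the weight lattice is $\Z^m$, resp.\ $\Z^m\cup(\frac12+\Z)^m$. The Hodge bundle $\cE$ on Siegel space restricts to the automorphic bundle given by the standard representations of the groups $U(m)$, each taken once in case (C) and twice in case (D). Put $\omega=\det\cE$.

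A limit of discrete series is \emph{non-degenerate} if its Harish-Chandra parameter is orthogonal to no compact root; discrete series are included. Fix a cuspidal representation $\tau$ of $H(\A_F)$ such that every $\tau_v$ is of this kind. Choose a neat level $K=K_pK^p$ with $\tau^K\neq0$, such that $K^p$ maps into a principal congruence subgroup $K'^p\subset\mathrm{GSp}_{2g}(\A_f^p)$ of level at least $3$. Let $S$ be a finite set of places, containing those above $p$, outside which $K$ is hyperspecial. Let $\mathbb T$ be the spherical Hecke algebra outside $S$, with coefficients in $\bar\Z_p$. We write $T(\tau)$ for the eigenvalue of $T\in\mathbb T$ on $\tau$. In this section $|\cdot|$ is the $p$-adic absolute value.

\begin{prop}\label{approx}
There are vectors $\lambda_v$ with pairwise distinct entries, congruent modulo $\Z^m$ to the infinitesimal characters of the $\tau_v$, with the following property. Given $\varepsilon>0$ and $k_0$, there are $\varepsilon'>0$ and a finite set $\Sigma$ of cuspidal representations of $H(\A_F)$ with $K^p$-fixed vectors such that:
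\begin{enumerate}
\item for each $\tau'\in\Sigma$ there is an integer $k\geq k_0$ such that every $\tau'_v$ has infinitesimal character $\lambda_v+(k,\dots,k)$;
\item if $T\in\mathbb T$ and $|T(\tau')|\leq\varepsilon'$ for all $\tau'\in\Sigma$, then $|T(\tau)|\leq\varepsilon$.
\end{enumerate}
\end{prop}

We view complex varieties as rigid spaces over $\C_p$, through $\C\simeq\bar\Q_p$. Let $\cA^*_{K'}$ be the minimal compactification of the Siegel variety of level $K'=K'_pK'^p$. By \cite[Theorem IV.1.1]{Sch}, for $K'_p$ small it has a finite affinoid cover $(V_i)$, and at infinite level at $p$ there are sections $s_i$ of $\omega$ with $s_i$ invertible over $V_i$. The $V_i$ and $s_i$ are invariant under the prime-to-$p$ Hecke action. We write $V_J=\bigcap_{i\in J}V_i$, and keep this notation for preimages at deeper level.

\begin{lem}\label{hasse}
Let $J\neq\emptyset$ and $M\geq1$. After shrinking $K'_p$, there are a monomial $s$ of some degree $b\geq1$ in the $s_i$, $i\in J$, and a section $A\in H^0(\cA^*_{K'},\omega^b)$ such that:
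\begin{enumerate}
\item $|A/s-1|\leq|p|^M$ over $V_J$;
\item for every coherent sheaf $\cG$ on $\cA^*_{K'}$, the increasing union over $e$ of the spaces $A^{-e}H^0(\cA^*_{K'},\cG\otimes\omega^{be})$ is dense in $\cG(V_J)$.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma II.1.1 and the proof of Theorem IV.3.1 in \cite{Sch} give the following, for $K'_p$ small. There is a projective formal model of $\cA^*_{K'}$, with an ample model $\mathfrak L$ of $\omega$. There are sections $\bar s_i$ of $\mathfrak L/p^M$, congruent to the $s_i$ modulo $p^M$, and $V_i$ is the generic fibre of the locus where $\bar s_i$ is invertible.

By ampleness, some power of $\prod_{i\in J}\bar s_i$ lifts to a section $A$ of $\mathfrak L^b$. Let $s$ be the same power of $\prod_{i\in J}s_i$; then (1) holds. The locus where $A$ is invertible is affine, with generic fibre $V_J$, and its ring of functions is the $p$-adic completion of $\bigcup_eA^{-e}H^0(\mathfrak L^{be})$. This proves (2) for $\cG=\cO$. The general case follows because $\cG\otimes\omega^{be}$ is globally generated for large $e$.
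\end{proof}

\begin{proof}[Proof of Proposition~\ref{approx}]
\emph{Step 1: a \v Cech cocycle.}
Let $X_K=H(F)\backslash\mathcal D\times H(\A_{F,f})/K$. Let $\beta:X_K^{\mathrm{tor}}\to X_K^*$ be the map from a smooth projective toroidal compactification to the minimal one. We use two facts, which hold for all locally symmetric varieties.
\begin{itemize}
\item Since the $\tau_v$ are non-degenerate limits, $\tau_f^K$ embeds Hecke-equivariantly in $H^q(X_K^{\mathrm{tor}},\cV^{\mathrm{sub}})$ for some $q$ and some irreducible automorphic bundle $\cV$. Here $\cV^{\mathrm{sub}}$ is the subcanonical extension. See \cite{Har1} and \cite[\S\S2--3]{Har2}.
\item $R^i\beta_*\cV^{\mathrm{sub}}=0$ for $i>0$ \cite[\S4.2]{Lan}.
\end{itemize}
Thus the eigensystem of $\tau$ occurs in $H^q(X_K^*,\cF)$, where $\cF=\beta_*\cV^{\mathrm{sub}}$.

The highest weight $(\kappa_v)$ of $\cV$ is congruent modulo $\Z^m$ to the infinitesimal character of $\tau$. Put $\lambda_v=\kappa_v-(1,\dots,m)$ in case (C), and $\lambda_v=\kappa_v-(0,\dots,m-1)$ in case (D). The entries of $\lambda_v$ are strictly decreasing. Global sections of $\cF\otimes\omega^l$ are holomorphic cusp forms of infinitesimal character $\lambda_v+(k,\dots,k)$, with $k=l$, resp.\ $k=2l$.

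Shrink $K_p$ so that it maps into $K'_p$. The map $X_K^*\to\cA^*_{K'}$ is finite, since $\omega$ is ample on $X_K^*$. So the preimages $U_J$ of the $V_J$ are affinoid. They are stable under prime-to-$p$ Hecke correspondences. Hence the \v Cech complex of the spaces $\cF(U_J)$ computes $H^*(X_K^*,\cF)$ as a $\mathbb T$-module. Let $f=(f_J)$ be a cocycle representing a nonzero eigenclass for $\tau$.

\emph{Step 2: a norm.}
At a $\C_p$-point of the Siegel variety, the invariant differentials of the semi-abelian model form a lattice in the fibre of $\cE$. The resulting norm is preserved by prime-to-$p$ isogenies. On a toroidal compactification it is defined by an integral model of the canonical extension \cite{FC}.

Write $\cV=\cV_0\otimes\mathcal N$, where $\mathcal N$ is an automorphic line bundle and $\cV_0$ has integral weights. Both $\cV_0$ and $\mathcal N^2$ are direct summands of sums of bundles $\cE^{\otimes a}\otimes(\cE^\vee)^{\otimes a'}$. Restrict the norm to them, and take its square root on $\mathcal N$. This gives a norm on the fibres of $\cV$ that is invariant under $H(\A^p_{F,f})$. Locally on $X_K^{\mathrm{tor}}$ it is equivalent to the norm given by a trivialisation of the canonical extension.

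Let $\|\cdot\|$ be the supremum norm over the $\C_p$-points of $U_J\cap X_K$. As $\beta^{-1}(U_J)$ is reduced and quasi-compact, this is a complete norm on the finite $\cO(U_J)$-module $\cF(U_J)$. It therefore defines the natural topology. The same norm makes sense for sections over the $\C_p$-points of the tower of all levels. It is unchanged by pullback. Every $T\in\mathbb T$ is an integral combination of translations, so it has operator norm at most $1$.

Scale $f$ so that $\|f\|=\max_J\|f_J\|\leq1$. The coboundaries form a closed subspace, because the cohomology is finite-dimensional. Let $d>0$ be the distance from $f$ to that subspace. Since $Tf-T(\tau)f$ is a coboundary,
\begin{equation}\label{dist}
d\,|T(\tau)|\leq\|Tf\|\qquad\text{for all }T\in\mathbb T.
\end{equation}

\emph{Step 3: approximation.}
Choose $M\geq1$ with $|p|^M\leq d\varepsilon$. For each $J$ apply Lemma~\ref{hasse}, shrinking $K_p$ along with $K'_p$ and taking for $\cG$ the direct image of $\cF$. We obtain $e\geq k_0$ and a cusp form $g_J\in H^0(\cF\otimes\omega^{be})$ of tame level $K^p$ with $\|f_J-g_J/A^e\|\leq|p|^M$. By part (1) of the lemma, also $\|f_J-g_J/s^e\|\leq|p|^M$. Since $s$ is Hecke-invariant,
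\[
\|Tf_J\|\leq\max\bigl(|p|^M,\ \|(Tg_J)/s^e\|\bigr).
\]
Write $g_J$ as a finite sum of eigenforms $g_{J,\tau'}$ belonging to cuspidal representations $\tau'$. Let $\Sigma$ be the set of all $\tau'$ that occur, and choose $\varepsilon'$ with $\varepsilon'\|g_{J,\tau'}/s^e\|\leq|p|^M$ for all $J$ and $\tau'$. Then (1) holds by Step 1. If $T$ is as in (2), then $\|Tf\|\leq|p|^M$, and \eqref{dist} gives $|T(\tau)|\leq\varepsilon$.
\end{proof}

\section{Transfer to the quaternionic spin group}\label{transfer}

For a Hecke character $\alpha$ with $\alpha^2=1$, let $G_m^\alpha=\GSpin_{2m}^\alpha$ be the quasi-split general spin group of discriminant $\alpha$, and let $\delta$ be its usual outer automorphism. For this group and for the split group $\GSpin_{2m+1}$, the standard representation and the similitude character give a map $\Std$ from the $L$-group to $\GL_{2m}\times\GL_1$. See \cite[\S2]{GT} for these groups and their Levi and endoscopic groups. Central characters are normalised to be trivial on the diagonal $\R_{>0}\subset\GL_1(F_\infty)$.

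A \emph{type} $\mathbf c$ consists of an infinitesimal character for $(\GL_{2m}\times\GL_1)(F_\infty)$ and a family of Satake parameters for this group at almost all places. An automorphic representation of an inner form of one of our groups has a type, through $\Std$. A type is \emph{automorphic} if it is that of a pair $(\Pi,\nu)$ with $\Pi$ isobaric and $\nu$ a Hecke character. It is \emph{decomposable} if moreover $\Pi$ is not cuspidal. By \cite{JS}, the type of a pair with $\Pi$ cuspidal is not decomposable. We write $L^2_{\mathbf c}(G)$ for the part of type $\mathbf c$ of the discrete spectrum of $G$.

Let $\tilde\Gamma=(\GL_{2m}\times\GL_1)\rtimes\theta$ be the twisted space of \cite[\S2.3]{GT}; $\theta$ sends $(\Pi,\nu)$ to $(\Pi^\vee\otimes\nu,\nu)$. We use the following results.
\begin{itemize}
\item[(a)] A cuspidal representation of a \emph{split} general spin group has an automorphic transfer to $\GL_{2m}$. It is compatible with Langlands parameters at almost all finite places and at all infinite places (\cite{CFK}, the main theorem and the comments after it).
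\item[(b)] A $\mu$-orthogonal cuspidal $\pi$ on $\GL_{2m}$ is the transfer, in the same sense, of a generic cuspidal representation of $G_m^\alpha$ on which the central $\GL_1$ acts by $\mu$. Here $\alpha=\omega_\pi\mu^{-m}$ \cite{HS,AS}.
\item[(c)] For a reductive group or a twisted space, $I_\disc(f)=\sum_{G'}\iota(G')S^{G'}_\disc(f^{G'})$. The sum is over elliptic endoscopic data, $\iota(G')>0$, and $S^{G'}_\disc$ is stable. The identity splits according to infinitesimal characters and Hecke eigenvalues at almost all places (\cite[X.8.1]{MW}, \cite[\S3.3]{Art}).
\item[(d)] For $m\geq2$ and at every place, every $\delta$-invariant test function on $G_m^\alpha$ is a transfer from $\tilde\Gamma$. This is the analogue of \cite[Cor.~2.1.2]{Art}, and comes from the description of the image of transfer in \cite[I.4.11, IV.3.4]{MW}; see \cite[\S2]{GT}.
\item[(e)] Over $\R$, the stable tempered characters are spanned by the characters of tempered $L$-packets. The character of a packet transfers, up to a nonzero constant, to that of the corresponding (possibly empty) packet of an inner form \cite{She1,She2}, and to the corresponding twisted character on $\tilde\Gamma$ \cite{Mez}.
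\end{itemize}

\begin{prop}\label{weak}
Let $G$ be an inner form of $G^*=G_m^\alpha$. The type of every discrete automorphic representation of $G$ is automorphic. If $m\geq2$ and $\mathbf c$ is not decomposable, then the character of $L^2_{\mathbf c}(G^*)$ equals $S^{G^*}_{\disc,\mathbf c}$, and
\begin{equation}\label{inner}
\tr\bigl(f\mid L^2_{\mathbf c}(G)\bigr)=\tr\bigl(f^{G^*}\mid L^2_{\mathbf c}(G^*)\bigr).
\end{equation}
If in addition $\alpha\neq1$, and the Satake parameters $(x_u,\nu_u)$ of $\mathbf c$ satisfy $\det x_u=\nu_u^m\alpha(\Frob_u)$, then
\begin{equation}\label{twisted}
I^{\tilde\Gamma}_{\disc,\mathbf c}(\tilde f)=\iota(G^*)\tr\bigl(\tilde f^{G^*}\mid L^2_{\mathbf c}(G^*)\bigr).
\end{equation}
\end{prop}

\begin{proof}
We use induction on $m$. For $m=1$ the group is the multiplicative group of a quadratic \'etale algebra, and the claim is automorphic induction. Let $m\geq2$.

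A proper Levi subgroup of $G$ is a product of inner forms of general linear groups and of a smaller general spin group. By induction and the Jacquet--Langlands correspondence \cite{BR}, it contributes only decomposable types to $I_\disc^G$. For the same reason residual representations have decomposable type.

The proper elliptic endoscopic groups of $G$ are the $G'=(G_a^\beta\times G_b^\gamma)/\GL_1$ with $a+b=m$, $ab\neq0$ and $\beta\gamma=\alpha$. Unwinding the inductive definition of $S^{G'}_\disc$, we see that its terms come from the discrete spectra of Levi subgroups of iterated endoscopic groups of $G'$. Each of these is a quotient, by a split central torus, of a product of general linear groups and smaller quasi-split general spin groups. On its $L$-group the standard representation is the sum of the standard representations of the factors and of twisted duals of these. So by induction $S^{G'}_\disc$ involves only decomposable types. Applying (c) to $G^*$ and to $G$ gives the assertion on $S^{G^*}_{\disc,\mathbf c}$ and \eqref{inner}.

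The elliptic endoscopic groups of $\tilde\Gamma$ are the $(G_a^\beta\times\GSpin_{2b+1})/\GL_1$ with $a+b=m$, where $\beta=1$ if $a=0$. They correspond to decompositions of the standard representation into an orthogonal and a symplectic part. Those with $ab\neq0$ give decomposable types, by the preceding argument together with (a). The Satake parameters coming from any one of these groups satisfy $\det x_u=\nu_u^m\beta(\Frob_u)$. If $\alpha\neq1$, this leaves only $G^*$, which proves \eqref{twisted}.

Finally let $\mathbf c$ be non-automorphic. By \eqref{inner} it suffices to show that $L^2_{\mathbf c}(G^*)=0$. For $\alpha=1$ this is (a). For $\alpha\neq1$, suppose that $\tau$ occurs in $L^2_{\mathbf c}(G^*)$. Then \eqref{twisted} applies, and its left side is zero. Choose a test function on $G^*$ which does not kill $\tau$ and whose local factors are $\delta$-invariant and of positive type. By (d) it is a transfer, and it makes the right side of \eqref{twisted} positive. This is a contradiction.
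\end{proof}

\begin{lem}\label{quad}
Let $\pi$ be a $\mu$-orthogonal cuspidal representation of $\GL_n(\A_F)$. For all but finitely many quadratic extensions $L/F$, the base change $\pi_L$ is cuspidal and $\mu_L$-orthogonal, where $\mu_L=\mu\circ N_{L/F}$.
\end{lem}

\begin{proof}
Let $\eta$ be the character of $L/F$. By \cite{AC}, $\pi_L$ is cuspidal unless $\pi\simeq\pi\otimes\eta$, which excludes finitely many $\eta$. Its twisted symmetric square $L$-function is
\[L^S(s,\pi,\Sym^2\otimes\mu^{-1})\,L^S(s,\pi,\Sym^2\otimes\mu^{-1}\eta),\]
and the second factor does not vanish at $s=1$ \cite{Sha}.
\end{proof}

For the rest of the section let $m\geq2$, and let $\pi$ be a unitary, $\mu$-orthogonal cuspidal representation of $\GL_{2m}(\A_F)$. Assume that at every real place
\begin{equation}\label{half}
\mu_v=\sgn,\qquad \phi_v=I_{a_1}\oplus\dots\oplus I_{a_m},\quad 0<a_i\in\tfrac12+\Z,
\end{equation}
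with no $a_i$ occurring more than twice. Let $\mathbf c$ be the type of $(\pi,\mu)$. Put $\alpha=\omega_\pi\mu^{-m}$ and $G^*=G_m^\alpha$.

Each $I_{a_i}$ has trivial determinant and carries a symmetric form with multiplier $\sgn$. So $\alpha_v=\sgn^m$, and $(\phi_v,\mu_v)$ factors through the $L$-group of $G^*$, uniquely up to conjugacy and $\delta$. We call the resulting tempered parameters of $G^*(F_v)$ the \emph{lifts} of $\phi_v$.

\begin{lem}\label{descent}
The space $L^2_{\mathbf c}(G^*)$ is nonzero. For every constituent $\tau$ and every $v$, the parameter of $\tau_v$ is a lift of $\phi_v$.
\end{lem}

\begin{proof}
Suppose that $\alpha=1$. The space is nonzero by (b). Any constituent $\tau$ is cuspidal, since $\mathbf c$ is not decomposable. Its transfer in (a) is nearly equivalent to $\pi$, hence equal to $\pi$ by \cite{JS}. This gives the claim at $v$.

Suppose that $\alpha\neq1$. The left side of \eqref{twisted} is a nonzero multiple of the twisted character of $(\pi,\mu)$, so the space is nonzero. Given $\tau$, fix away from $v$ a test function of positive type, with $\delta$-invariant factors, which does not kill $\tau$. The right side of \eqref{twisted} becomes a finite positive combination of irreducible characters of $G^*(F_v)$, which includes that of $\tau_v$. By (d) and (e), it agrees on $\delta$-invariant functions with a multiple of the character of the packet of a lift of $\phi_v$. By linear independence of characters, $\tau_v$ or $\tau_v\circ\delta$ lies in that packet.
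\end{proof}

Fix a constituent $\tau^*$ of $L^2_{\mathbf c}(G^*)$, and let $\zeta_v$ be the infinitesimal character of $\tau^*_v$. It is one of the two Weyl orbits of vectors $(\pm a_1,\dots,\pm a_m)$; these are exchanged by $\delta$. The inner twist we need at $v$ can depend on which orbit occurs, and $\pi_v$ does not record this. The next lemma makes the orbits occur in pairs.

\begin{lem}\label{bc}
Let $L/F$ be a totally real quadratic extension as in Lemma~\ref{quad}, and let $\mathbf c_L$ be the type of $(\pi_L,\mu_L)$. Then $L^2_{\mathbf c_L}(G^*_L)$ has a constituent whose infinitesimal character is $\zeta_v$ at both places above $v$, for every $v$.
\end{lem}

\begin{proof}
Apply (c) to $\Res_{L/F}G^*_L$, twisted by the nontrivial automorphism of $L/F$. Take the part of type $\mathbf c_L$ with the stated infinitesimal character.

The elliptic endoscopic groups of this twisted space are those of $G^*$. For a proper one, use $G_a^\beta\times G_b^\gamma$ as auxiliary extension. The types it contributes over $L$ are sums of two base changes of automorphic types, each twisted by a Hecke character of $L$. They are decomposable, so only $G^*$ remains.

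A type over $F$ with base change $\mathbf c_L$ is not decomposable. By Proposition~\ref{weak}, the contribution of $G^*$ is therefore a positive multiple of the trace of the transferred function $f$ on a part of the discrete spectrum of $G^*$. This part contains $\tau^*$.

We can take $f$ of positive type with $\tau^*(f)\neq0$. Indeed, at split places, including the real ones, every convolution is a transfer. At almost all inert places the unit is a transfer. At the remaining places, the characteristic function of a sufficiently small compact open subgroup is a transfer \cite[\S\S3.1, 3.3]{Lab}. So our part of the twisted trace formula is nonzero. Its terms from proper Levi subgroups vanish, because they have decomposable type. Hence the discrete spectrum contributes.
\end{proof}

\begin{prop}\label{spin}
There are a totally real quadratic extension $L/F$, a group $H$ of type \textup{(D)} over $L$, and a cuspidal representation $\tau$ of $H(\A_L)$ with the following properties. Every archimedean component of $\tau$ is a non-degenerate limit of discrete series with infinitesimal character in $(\frac12+\Z)^m$. At almost all places, the Satake parameters of $\tau$ and $\pi_L$ have the same image in $\mathrm{PGL}_{2m}$.
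\end{prop}

\begin{proof}
A lift of $\phi_v$ is an orthogonal sum of the planes $I_{a_i}$. It therefore factors through the $L$-group of a maximal torus which is compact modulo the centre. On any inner twist, its packet consists of the nonzero limits of discrete series with the corresponding infinitesimal and central characters \cite[\S4.3]{She2}.

The $a_i$ are nonzero and occur at most twice, so some vector $(\pm a_1,\dots,\pm a_m)$ has distinct entries. Choose an inner twist $\xi_v$ of $G^*_{F_v}$ whose derived group is the spin group of a skew-Hermitian space over Hamilton's quaternions. After composing $\xi_v$ with $\delta$ if necessary, $\zeta_v$ contains a vector with distinct entries in the coordinates of Section~\ref{congruences}. Then the packet on $\xi_v$ of the lift with infinitesimal character $\zeta_v$ contains a non-degenerate limit.

Take $L$ as in Lemma~\ref{bc}. Prescribe $\xi_v$ at both places above each $v$, and the trivial twist at all finite places. The obstruction to a global inner twist with these localisations is a character of $Z(\mathrm{Spin}_{2m}(\C))^{G_L}$, namely the product of the local invariants \cite[Prop.~2.6]{Kot}. By construction it is a square. The group in question is killed by $2$: the centre is $(\Z/2)^2$ for even $m$, while for odd $m$ it is $\Z/4$ and complex conjugation acts by $-1$. So a global inner twist $G$ exists.

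The derived group $H$ of $G$ is the spin group of a central simple $L$-algebra of degree $2m$ with orthogonal involution. This algebra has index at most $2$ and is non-split at every real place. So $H$ is of type (D).

Identify the finite adelic points of $G$ and $G^*_L$. Choose a level $K$ at which the representation of Lemma~\ref{bc} has fixed vectors. The character of $G^*(L_\infty)$ on $L^2_{\mathbf c_L}(G^*_L)^K$ is stable by Proposition~\ref{weak}, and tempered by Lemma~\ref{descent} over $L$. By (e) it is a non-negative combination of packet characters. The packet given by the lifts with infinitesimal characters $\zeta_v$ has positive coefficient.

By \eqref{inner}, (e) and the disjointness of packets, every member of the corresponding packet of $G(L_\infty)$ occurs in $L^2_{\mathbf c_L}(G)$. Choose a non-degenerate member. The resulting automorphic representation is cuspidal, as its type is not decomposable. Restrict its forms to $H(\A_L)$, and let $\tau$ be an irreducible constituent.
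\end{proof}

\section{The image of complex conjugation}\label{conjugation}

Fix a real place $v$. For numbers $x_u\in\bar\Q_p$, write $\lim_{u\to c_v}x_u=t$ if the following holds: for every $\varepsilon>0$ there is a finite Galois extension of $F$ such that $|x_u-t|_p\leq\varepsilon$ for almost all $u$ whose Frobenius class in it contains $c_v$. By the Chebotarev density theorem the limit is unique. If $x_u=\tr\rho(\Frob_u)$ for a continuous representation $\rho$, then the limit exists and equals $\tr\rho(c_v)$.

Let $H$ be as in Section~\ref{congruences}. In case (C), let $R$ be the standard representation of ${}^LH$ and put $t_H=(-1)^m$. In case (D), let $R$ be the representation of ${}^LH$ on $2m\times2m$ matrices, through $\mathrm{PGL}_{2m}$, and put $t_H=0$. Let $a_u(\tau)$ be the trace in $R$ of the Satake parameter of $\tau_u$.

We will use the fact that a Hecke character is a square exactly when all its local components are trivial at $-1$.

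\begin{lem}\label{hol}
Let $\tau'$ be a cuspidal representation of $H(\A_F)$. Suppose that at each real place its infinitesimal character has distinct entries $\ell_1,\dots,\ell_m>m$, lying in $\Z$ in case \textup{(C)} and in $\frac12+\Z$ in case \textup{(D)}. Then $\lim_{u\to c_v}a_u(\tau')=t_H$.
\end{lem}

\begin{proof}
In case (C), $\tau'$ has an isobaric weak transfer $\boxplus_j\Pi_j$ to $\GL_{2m+1}$ with infinitesimal character $\{0,\pm\ell_i\}$, by the main theorem of \cite{CFK}.

In case (D), $\tau'$ occurs in the restriction of a cuspidal representation of the general spin group $(H\times\GL_1)/\mu_2$ \cite[Ch.~4]{HiS}. Let $\nu$ be its character on $\GL_1$. As $F$ has no complex places, the local values of $\nu$ at $-1$ are the invariants of a class in $H^2(G_F,\pm1)$. By Tate's theorem that $H^2(G_F,\Q/\Z)=0$, this class is the obstruction to taking a square root of some character $\nu_0$ of finite order. So $\nu/\nu_0$ is a square, and after twisting we may assume that $\nu$ has finite order. Proposition~\ref{weak} now gives a transfer $\boxplus_j\Pi_j$ to $\GL_{2m}$ with infinitesimal character $\{\pm\ell_i\}$.

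In both cases $\Pi_j$ is cuspidal, on $\GL_{n_j}$ say. It is regular $L$-algebraic, after a twist by $|\cdot|^{1/2}$ in case (D). Let $\rho$ be the sum of the attached Galois representations.

By purity, the infinitesimal character of $\Pi_j$ is symmetric about the real number $b_j$ for which $\Pi_j|\cdot|^{-b_j}$ is unitary. We have transferred a unitary representation, whose spherical functions are bounded. So the Satake eigenvalues at $u$ have complex absolute values between $q_u^{-m}$ and $q_u^m$, and hence $|b_j|\leq m$. If $n_j$ is odd, then $b_j$ is an entry of the infinitesimal character, and it can only be the entry $0$.

In case (D) all the $n_j$ are therefore even. By \cite[Theorem 1.1]{CLH}, $\tr\rho(c_v)=0$. The claim follows because $a_u(\tau')=\tr(\rho\otimes\rho^\vee)(\Frob_u)$.

In case (C) exactly one $n_j$ is odd, and the same theorem gives $\tr\rho(c_v)=\pm1$. Since $\det\rho=1$, the trace is $(-1)^m$.
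\end{proof}

\begin{prop}\label{limit}
Let $\tau$ be a cuspidal representation of $H(\A_F)$ whose archimedean components are non-degenerate limits of discrete series. In case \textup{(D)}, assume that their infinitesimal characters lie in $(\frac12+\Z)^m$. Then $\lim_{u\to c_v}a_u(\tau)=t_H$.
\end{prop}

\begin{proof}
The Satake isomorphism is defined over $\Z[q_u^{\pm1/2}]$. So for $u\notin S$ there is $T_u\in\mathbb T$ with eigenvalues $a_u(\cdot)-t_H$. Given $\varepsilon$, take $\Sigma$ and $\varepsilon'$ from Proposition~\ref{approx}, with $k_0$ so large that Lemma~\ref{hol} applies to every $\tau'\in\Sigma$. As $\Sigma$ is finite, there is a single finite Galois extension such that $|T_u(\tau')|_p\leq\varepsilon'$ for all $\tau'\in\Sigma$ and almost all $u$ with Frobenius $c_v$ in it. For these $u$ we get $|T_u(\tau)|_p\leq\varepsilon$.
\end{proof}

\begin{thm}\label{general}
Let $\pi$ be an $L$-algebraic cuspidal representation of $\GL_n(\A_F)$ such that $\pi^\circ$ is $\mu$-orthogonal, with $\epsilon_v=1$ for all $v$. Assume that at each $v$ no weight occurs more than twice, except that the central weight may occur three times if $e_v^+e_v^-\neq0$. If $\sigma$ is attached to $\pi$, then $\tr\sigma(c_v)=t_v(\pi)$ for all $v$.
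\end{thm}

\begin{proof}
The assertion is unaffected by twisting $\pi$ by an algebraic Hecke character. It is also unaffected by a totally real quadratic base change as in Lemma~\ref{quad}. For $n=1$ it is class field theory, so let $n\geq2$.

\emph{Suppose that $w$ is odd.} Then $n=2m$, $t_v(\pi)=0$, and $\pi^\circ$ satisfies \eqref{half}. If $m=1$, the central character gives $\det\sigma(c_v)=-1$, which suffices. If $m\geq2$, take $L$ and $\tau$ from Proposition~\ref{spin}. For almost all places $u$ of $L$ we have $a_u(\tau)=\tr(\sigma\otimes\sigma^\vee)(\Frob_u)$. Proposition~\ref{limit} over $L$ gives
\[(\tr\sigma(c_v))^2=\tr(\sigma\otimes\sigma^\vee)(c_v)=0.\]

\emph{Suppose that $w$ is even.} Twist so that $w=0$; then $\mu_v=1$ for all $v$. Pass to a totally real quadratic extension, as in Lemma~\ref{quad}, in which none of the finitely many $u$ with $\mu_u(-1)=-1$ splits. Then $\mu$ becomes a square, and after a twist of finite order we have $\mu=1$.

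If $n=2m+1$, twist by the quadratic character $\omega_\pi$ to make $\omega_\pi$ trivial, and put $\Pi=\pi$. If $n=2m$, quadratic twists do not change $\omega_\pi$. Choose one such that, at each $v$ where $\phi_v$ contains a character twice, this character differs from $\omega_{\pi,v}$. Then put $\Pi=\pi\boxplus\omega_\pi$.

In both cases $\Pi$ is a sum of distinct orthogonal cuspidal representations, and has trivial central character. Its parameter at each real place is
\[
I_{a_1}\oplus\dots\oplus I_{a_m}\oplus\sgn^m,\qquad a_i\in\Z_{\geq0},\quad I_0=1\oplus\sgn,
\]
where no $a_i$ occurs more than twice and $0$ occurs at most once. The trace of $j$ in this parameter is $(-1)^m$. By descent (\cite{GRS} and \cite[\S7]{CKPSS}, or \cite[Theorem 1.5.2]{Art}), $\Pi$ is the transfer of a cuspidal representation $\tau$ of $\Sp_{2m}(\A_F)$, compatibly with archimedean parameters.

Each $\tau_v$ is a limit of discrete series with parameter $(\pm a_1,\dots,\pm a_m)$. The roots orthogonal to this vector form a product of systems of type $A_1$, so the positive ones among them are simple. For a nonzero limit, no simple root orthogonal to the parameter is compact \cite[\S1]{KZ}. Hence $\tau_v$ is non-degenerate.

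By Proposition~\ref{limit}, $c_v$ has trace $(-1)^m$ in the Galois representation attached to $\Pi$. For odd $n$ this is the assertion. For even $n$ it says that
\[\tr\sigma(c_v)+\omega_{\pi,v}(-1)=(-1)^m=t_v(\pi)+\omega_{\pi,v}(-1).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\pi$ is regular, both $\sigma_\pi(c_v)$ and $i^w\phi_v(j)$ have trace $0$ or $\pm1$, the former by \cite{CLH}. They have the same determinant by class field theory, so they have the same trace.

Now let $\pi$ be weakly regular, essentially self-dual and odd. If all $\epsilon_v=1$, apply Theorem~\ref{general}. If all $\epsilon_v=-1$, then $\sigma_\pi$ is isomorphic to the twist of its dual by a totally odd character, so $\tr\sigma_\pi(c_v)=0$. In this case either $w$ is odd, or $\mu_v=\sgn$ and so $e_v^+=e_v^-$. Thus $t_v(\pi)=0$ as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{orth}]
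By \cite{Art,CZ}, the Satake parameters of $\tau$ are almost everywhere those of
\[\boxplus_i\bigl(\pi_i|\cdot|^{(d_i-1)/2}\boxplus\dots\boxplus\pi_i|\cdot|^{(1-d_i)/2}\bigr).\]
Here $\pi_i$ is self-dual and cuspidal, orthogonal if $d_i$ is odd and symplectic if $d_i$ is even. By \cite{Shin} and \cite{JS}, the infinitesimal character of this sum is that of $\tau$. At each real place it is $\{\pm\ell_1,\dots,\pm\ell_m\}$, for integers $\ell_1>\dots>\ell_m\geq0$. So all the summands are $L$-algebraic, weakly regular and odd. Let $\sigma_\tau$ be the sum of their Galois representations.

Consecutive twists have opposite traces at $c_v$, so an index $i$ with $d_i$ even contributes $0$. If $d_i$ is odd, Theorem~\ref{main} bounds the absolute value of the contribution by the multiplicity of the weight $0$ in $\pi_{i,v}$. Hence $\tr\sigma_\tau(c_v)\in\{0,\pm2\}$. Finally, $\det\sigma_\tau$ is the discriminant character of $V$, whose value at $c_v$ is $(-1)^{m+s_v}$. An involution of size $2m$ has determinant $(-1)^m$ if its trace is $0$, and $(-1)^{m+1}$ if its trace is $\pm2$.
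\end{proof}

\end{document}
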